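\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\mc}{\mathcal}
\newcommand{\ola}{\overleftarrow}
\newcommand{\vani}{\overleftarrow\times}
\newcommand{\Spa}{\mathop{\mathrm{Spa}}\nolimits}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{$p$-torsion \'etale cohomology of rigid analytic varieties via nearby cycles over general bases}
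\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The finiteness, base change and tubular neighborhood theorems for quasi-compact $p$-adic rigid analytic varieties fail for $p$-torsion coefficients.
We show that all three hold for arbitrary finite coefficients after a bounded thickening of the source.
For an algebraizable morphism with target of any dimension, the map between the compactly supported direct images of a quasi-compact open subset and of a large enough one factors, after a modification of the target, through a quasi-constructible sheaf.
This follows from a comparison theorem, which computes the inductive system of these direct images by nearby cycles over general bases, taken on the generic fiber.
The link is a morphism from the Stone--\v Cech compactification of the analytic \'etale topos to the vanishing topos.
The theorem on tubular neighborhoods needs no algebraizability.
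\end{abstract}

\section{Introduction}
This article concerns the \'etale cohomology of quasi-compact rigid analytic varieties with coefficients in $\Lambda=\Z/n\Z$, where $n$ may be divisible by the residue characteristic.

\subsection{Finiteness and thickening}
Let $k$ be a non-archimedean field with ring of integers $k^\circ$, and suppose first that $n$ is invertible in $k^\circ$.
For $k$ of characteristic zero, Huber showed that compactly supported direct images to a curve preserve quasi-constructibility, and that small tubular neighborhoods of a closed subspace have the cohomology of that subspace \cite{Hub98}, \cite{Hub98b}.
In the algebraizable case, K.~Ito \cite{Ito20} made the second result uniform in $n$, and H.~Kato \cite{Kat20} extended the first to targets of any dimension, up to a modification of the target.
Both use nearby cycles over general bases.

If $k$ is $p$-adic and $n=p$, these statements are false.
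Over an algebraically closed field, the closed unit disk has infinite $H^1$ and $H^2_c$, and $H^2_c$ changes when the field is enlarged, so base change fails as well (see \cite[\S1]{LRZ24} and \cite[Remark 4.7]{Ito20}).
The finiteness theorems of \cite{Sch13} and \cite{BH22} hold at $p$, but they require properness.
Nor does it suffice to restrict to a relatively compact subset: the map $H^1(\B(R),\mu_p)\to H^1(\B(1),\mu_p)$ between concentric disks has infinite image for $1\le R<|p|^{-p/(p-1)}$.

This map is zero, however, once $R$ is large.
We prove that this is a general phenomenon, uniform in families.

Let $A$ be a $k$-affinoid algebra, for instance $A=k$.
For a separated scheme $X$ of finite type over $A$, let $X^\an$ be the associated adic space.
For a morphism $f\colon X\to Y$ and a quasi-compact open subset $W\subset X^\an$, write $f_W\colon W\to Y^\an$ for the induced morphism.
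For example, when $A=k$, the subset $W$ may be the Raynaud generic fiber of a model of $X$ over $k^\circ$.

\begin{thm}[Corollary \ref{bc} and Theorem \ref{fin}]\label{main}
Let $n$ be invertible in $k$.
Let $f\colon X\to Y$ be a morphism of separated schemes of finite type over $A$ and $\mc F$ a constructible sheaf of $\Lambda$-modules on $X$.
Let $W$ run through the quasi-compact open subsets of $X^\an$.
\begin{enumerate}
\item There exist a modification $\pi\colon Y'\to Y$ and an integer $N$ with the following property.
For every $W$ there exists $W'\supset W$ such that, for every $i$, the map
\[
\pi^{\an*}R^if_{W!}\mc F^\an\to\pi^{\an*}R^if_{W'!}\mc F^\an
\]
factors through a quasi-constructible sheaf whose stalks have at most $N$ elements.
\item The formation of the ind-sheaf $(R^if_{W!}\mc F^\an)_W$ commutes with base change in $Y$, in $A$ and in $k$.
\end{enumerate}
\end{thm}

The set $W'$ serves for all points of $Y^\an$ at once, including those that approach a degenerate fiber.
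A variant without supports gives the following bound, in which the coefficients of the polynomials are unrestricted.

\begin{cor}\label{MT}
Let $k$ be algebraically closed and $n$ invertible in $k$.
Given $r,m,e$, there exist $R\in|k^\times|$ with $R\ge1$ and an integer $N$ with the following property.
For polynomials $g_1,\dots,g_m\in k[x_1,\dots,x_r]$ of degree at most $e$, put
$W(\rho)=\{|x_1|,\dots,|x_r|,|g_1|,\dots,|g_m|\le\rho\}$.
Then the image of $H^i(W(R),\Lambda)\to H^i(W(1),\Lambda)$ has at most $N$ elements for every $i$.
\end{cor}

For tubular neighborhoods we can dispense with algebraizability, and the radius has to shrink only by a constant factor.

\begin{thm}[\S\ref{sec tube}]\label{tube}
Let $k$ be of characteristic zero and $n\ge1$ arbitrary.
Let $X$ be a quasi-compact separated rigid analytic variety over $k$, $Z$ a closed subspace, $T_\e$ its tubular neighborhood of radius $\e$, and $\mc F$ a Zariski-constructible sheaf of $\Lambda$-modules on $X$.
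For every $i$ there exist $c,\e_0\in|k^\times|$ with $c\le1$ such that, for every $\e\le\e_0$, the image of
\[
H^i(T_\e,\mc F)\to H^i(T_{c\e},\mc F)
\]
maps isomorphically onto $H^i(Z,\mc F)$.
\end{thm}

The closest earlier result of this shape is L\"utkebohmert's theorem that a covering of a $p$-adic annulus becomes a Kummer covering after the annulus is shrunk by a factor depending only on the degree \cite[Theorem 2.2]{Lut93}.
Homotopy invariance up to a change of radius also appears for the Picard group in \cite{KST20}.

We should say what is not proved here.
Theorem \ref{main} covers morphisms that are algebraic over an affinoid base, but not arbitrary quasi-compact morphisms, so we do not settle Kato's expectation for non-algebraizable morphisms.
Our proof also gives no estimate for $W'$ or $R$.
On the other hand, neither the thickening nor the invertibility of $n$ in $k$ can be dropped (Remark \ref{sharp}).

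\subsection{Comparison result}
Kato computes the direct images for a model over $k^\circ$ by means of a morphism from the \'etale topos of the Raynaud generic fiber to the vanishing topos of the model.
Orgogozo's theorems \cite{Org06} apply to that model only if $n$ is invertible in $k^\circ$.
We use instead the vanishing topos $Y\vani_YY$ of the $k$-scheme $Y$ itself.

To see why it is relevant, let $k=A$ be algebraically closed, let $(y_j)$ be a bounded sequence in $Y(k)$, and let $\mc U$ be an ultrafilter on the indices.
The bounded elements of the ultrapower of $k$ form a valuation ring $V$ which contains the field $k$.
Hence $n$ is invertible in $V$.
The sequence defines a map $\Spec V\to Y$.
If $s$ is the closed point of $\Spec V$ and $R\psi_V$ is the nearby cycle functor over $V$, we shall see that
\begin{equation}\label{formula}
\varinjlim_W\ \prod_{\mc U}H^i_c(W_{y_j},\mc F^\an)\cong H^i_c(X_s,R\psi_V\mc F).
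\end{equation}

Such sequences are points of a topos $Y^\beta$, the Stone--\v Cech compactification of the \'etale topos of $Y^\an$.
Ind-sheaves on $Y^\an$ embed fully faithfully into sheaves on $Y^\beta$.
For $Y$ proper over $A$ we construct a morphism $\lambda_Y\colon Y^\beta\to Y\vani_YY$, and (\ref{formula}) is the stalkwise form of the next theorem.

\begin{thm}[Theorem \ref{comparison}]
Let $f\colon X\to Y$ be a morphism of proper $A$-schemes, $U\subset X$ an open subset, and $\mc F$ a constructible sheaf of $\Lambda$-modules on $X$, with $n$ invertible in $k$.
Assume that the formation of the nearby cycle complex $R\Psi_f\mc F$ commutes with base change, as it does after a modification of $Y$.
Then there are canonical isomorphisms
\[
\lambda_Y^*R^i(f|_U\vani\id)_!R\Psi_f\mc F\cong\varinjlim_{W\subset U^\an}(R^if_{W!}\mc F^\an)^\beta
\]
of sheaves on $Y^\beta$.
\end{thm}

The comparison map is a base change morphism, modeled on that of \cite{Kat20}.
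There its stalks are isomorphisms by a theorem of Huber.
Here the stalkwise statement is the main thing to prove, and we do so by fibering in curves, as in Artin's comparison theorem and in \cite{Org06}.
The only analytic computation is Kummer theory on disks and annuli.
Two further ideas are borrowed.
Coarsening the valuation of an ultrapower goes back to Ax and Kochen \cite{AK65}.
The two functors which define $\lambda_Y$ are analogues of the functors $\iota$ and $\beta$ in the theory of ind-sheaves of Kashiwara and Schapira \cite{KS01}.

\subsection{Organization of the article}
Section \ref{sec vani} collects facts on vanishing topoi.
Section \ref{sec beta} introduces $Y^\beta$ and $\lambda_Y$.
The comparison theorem is proved in \S\ref{sec comp}, and Theorem \ref{main} and Corollary \ref{MT} are deduced in \S\ref{sec fin}.
Theorem \ref{tube} is proved in \S\ref{sec tube}, which depends only on \S\ref{ssec disk}.

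\paragraph{Convention}
Throughout, $n$ is invertible in $k$.
An {\it $A$-scheme} is a separated scheme of finite type over $A$, and $X^\an=X\times_{\Spec A}\Spa(A,A^\circ)$ \cite[Proposition 3.8]{Hub94}.
Schemes and adic spaces are identified with their \'etale topoi.
Unless stated otherwise, sheaves are sheaves of $\Lambda$-modules.
For a locally closed subset $D$, we write $\mc F_D$ for the extension by zero of $\mc F|_D$.
If $f$ is proper, then $Rf_{W!}\mc F^\an=Rf^\an_*(\mc F^\an_W)$.

\section{Vanishing topos and nearby cycles}\label{sec vani}
In this section schemes are noetherian and finite dimensional, and $n$ is invertible on them.

\subsection{Stalks of direct images}
Our references for oriented products are \cite[XI]{ILO14} and \cite[\S2]{Kat20}.
Put $\ola X=X\vani_XX$.
This is a coherent topos whose points are the specializations $x\gets t$ of geometric points of $X$.
The projections $p_1$ and $p_2$ send such a point to $x$ and to $t$.
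A morphism $f\colon X\to Y$ induces
\[
\ola f\colon X\vani_XX\xrightarrow{\ \id\vani f\ }X\vani_YY\xrightarrow{\ f\vani\id\ }Y\vani_YY.
\]
The isomorphism $p_2^*\cong R\Psi_\id$ \cite[XI, Proposition 4.7]{ILO14} gives
\begin{equation}\label{p2}
R\Psi_f\cong R(\id\vani f)_*p_2^*,\qquad R\ola f_*p_2^*\cong p_2^*Rf_*.
\end{equation}

\begin{lem}\label{stalk}
Let $f\colon X\to Y$ be proper.
\begin{enumerate}
\item For a sheaf $\mc G$ on $\ola X$, the stalk of $R(\id\vani f)_*\mc G$ at $x\gets t$ is the cohomology of the Milnor tube $M=X_{(x)}\times_{Y_{(f(x))}}Y_{(t)}$ with coefficients in the pullback of $\mc G$ by $m\mapsto(x\gets m)$.
\item For a sheaf $\mc H$ on $X\vani_YY$, the stalk of $R(f\vani\id)_*\mc H$ at $y\gets t$ is the cohomology of $X_y$ with coefficients in the pullback of $\mc H$ by $x\mapsto(x\gets t)$.
\item The functor $R^i\ola f_*$ commutes with filtered colimits and vanishes for $i>4\dim X$.
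\end{enumerate}
\end{lem}
\begin{proof}
1. By passage to the limit, the stalk is $R\Gamma(X_{(x)}\vani_{X_{(x)}}M,\mc G)$.
Now apply \cite[XI, Proposition 2.3]{ILO14}; compare \cite[Proposition 1.1]{LZ19}.

2. This is \cite[Lemme 10.1]{Org06}.

3. The first assertion holds because $\ola f$ is coherent.
The scheme $M$ is a limit of affine \'etale $X_{(x)}$-schemes.
By Zariski's main theorem, each of these is a finite sum of open subschemes of strictly local noetherian schemes of dimension at most $\dim X$.
Hence $M$ has cohomological dimension at most $2\dim X$ \cite[XVIII$_{\rm A}$, Theorem 1.1]{ILO14}.
The same bound holds for $X_y$.
\end{proof}

For a sheaf $\mc F$ on $X$ and a locally closed subset $D\subset X$, put
\[
\mc F_{[D]}=p_1^*\Lambda_D\otimes p_2^*\mc F.
\]
For $f$ proper, Lemma \ref{stalk} shows that
\begin{equation}\label{xi}
R\ola f_*\mc F_{[D]}\cong R(f\vani\id)_*(p_1^*\Lambda_D\otimes R\Psi_f\mc F)=R(f|_D\vani\id)_!R\Psi_f\mc F,
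\end{equation}
and that the stalk of this complex at $y\gets t$ is $R\Gamma_c(D_y,R\Psi_f\mc F)$.

We call $(f,\mc F)$ {\it good} if the formation of $R\Psi_f\mc F$ commutes with every base change $Y'\to Y$, noetherian or not.

\begin{thm}[Orgogozo]\label{org}
Let $f\colon X\to Y$ be proper and $\mc F$ constructible.
\begin{enumerate}
\item The pair $(f,\mc F)$ becomes good after base change by a modification of $Y$.
\item If $(f,\mc F)$ is good, then the sheaves $R^i\ola f_*\mc F_{[D]}$ are constructible and their formation commutes with base change.
\end{enumerate}
\end{thm}
Part 1 is \cite[Th\'eor\`eme 2.1]{Org06}.
Part 2 follows from (\ref{xi}) and \cite[8.1, 10.1, 10.2, 10.5]{Org06}; see also \cite[\S\S2.3--2.4]{Kat20}.
Of constructible sheaves on $\ola Y$ we use only that they are the noetherian objects and that they include the elementary sheaves defined below \cite[\S9]{Org06}.

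\subsection{Quasi-finite morphisms and generators}
\begin{lem}\label{qf}
Let $\pi\colon X'\to X$ be proper, $E\subset X'$ an open subset on which $\pi$ is quasi-finite, and $\mc G$ a sheaf on $\ola{X'}$ which vanishes outside $p_1^{-1}(E)$.
Then $R^i\ola\pi_*\mc G=0$ for $i>0$, and
\[
(\ola\pi_*\mc G)_{x\gets t}=\bigoplus\mc G_{x'\gets t'},
\]
where $x'$ runs through $E_x$ and $t'$ through the lifts of $t$ to $X'_{(x')}$.
In particular, the formation of $R\ola\pi_*\mc G$ commutes with base change.
\end{lem}
\begin{proof}
In Lemma \ref{stalk} only the points $x'\in E_x$ contribute, and they are isolated in $X'_x$.
For these, $X'_{(x')}$ is finite over $X_{(x)}$.
So the Milnor tube is a finite sum of strictly local schemes, indexed by the $t'$.
\end{proof}

Suppose that $e=\pi|_E$ is \'etale.
Then $p_1^{-1}(E)=\ola E$ is the localization of $\ola X$ at the object $p_1^*E$.
As for schemes, there is a natural map $\ola e_!(\mc G|_{\ola E})\to\ola\pi_*\mc G$, and it is an isomorphism by the lemma.

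For \'etale morphisms $E'\to E\to X$ with $E$ and $E'$ affine, let $\Lambda[E'/E]$ be the free $\Lambda$-module on the object $p_1^*E\times_{p_2^*E}p_2^*E'$ of $\ola X$.
We call such a sheaf {\it elementary}.

\begin{lem}\label{gen}
Every sheaf on $\ola X$ is a quotient of a direct sum of elementary sheaves.
Every elementary sheaf has the form $\ola\pi_*\mc F_{[U]}$, with $\pi\colon X'\to X$ finite, $U\subset X'$ open, and $\mc F$ constructible on $X'$.
\end{lem}
\begin{proof}
The topos $\ola X$ is generated by the objects $p_1^*E_1\times_{p_2^*E_0}p_2^*E_2$, for diagrams $E_1\to E_0\gets E_2$ of affine \'etale $X$-schemes.
Such an object equals $p_1^*E\times_{p_2^*E}p_2^*E'$ for $E=E_1$ and $E'=E_1\times_{E_0}E_2$.
For the second assertion, embed $U=E$ as an open subscheme of a finite $X$-scheme, and let $\mc F$ be the extension by zero of the free module on $E'$.
\end{proof}

\section{The Stone--\v Cech compactification of an \'etale topos}\label{sec beta}
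\subsection{Definition and points}
Let $\mc T$ be a topos.
Give the category $\mc T$ the topology generated by the {\it finite} epimorphic families.
Let $\mc T^\beta$ be the topos of sheaves on this site, with values in a larger universe, and let $G\mapsto G^\beta$ be the Yoneda embedding.
It preserves finite limits, finite sums and epimorphisms, so it is exact on $\Lambda$-modules.
The topos $\mc T^\beta$ is coherent.
A morphism of topoi $f\colon\mc T'\to\mc T$ induces a coherent morphism $f^\beta$ with $f^{\beta*}G^\beta=(f^*G)^\beta$.

\begin{lem}\label{beta}
\begin{enumerate}
\item For a sheaf $\mc H$ on $\mc T'$ we have $R^if^\beta_*\mc H^\beta=(R^if_*\mc H)^\beta$.
The functor $R^if^\beta_*$ commutes with filtered colimits.
\item The functor $(\mc H_\alpha)\mapsto\varinjlim\mc H_\alpha^\beta$, from ind-objects in the category of sheaves on $\mc T$ to sheaves on $\mc T^\beta$, is exact and fully faithful.
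\end{enumerate}
\end{lem}
\begin{proof}
1. If $\mc I$ is injective, the higher \v Cech cohomology of $\mc I^\beta$ vanishes for every covering in the site.
Thus $\mc I^\beta$ is acyclic on every object of the site, and hence acyclic for $f^\beta_*$.
As $f^\beta_*\mc I^\beta=(f_*\mc I)^\beta$, an injective resolution gives the formula.
The second assertion is \cite[VI.5.1]{SGA4}.

2. For a sheaf $\mc G$ on $\mc T^\beta$, the group $\mathrm{Hom}_\Lambda(\mc H^\beta,\mc G)$ is the kernel of the map $\mc G(\mc H)\to\mc G(\mc H\times\mc H)$ which measures additivity.
By coherence it commutes with filtered colimits in $\mc G$.
This gives full faithfulness, and exactness is clear.
\end{proof}

We call the sheaves in the essential image {\it ind-representable}.
They are stable under cokernels and direct sums.

Let $(y_j)_{j\in J}$ be points of $\mc T$ and $\mc U$ an ultrafilter on $J$.
The functor $G\mapsto\prod_{\mc U}G_{y_j}$ preserves finite limits and finite epimorphic families.
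It therefore defines a point of $\mc T^\beta$, which we call an {\it ultrapoint}.

\begin{lem}\label{points}
If the $y_j$ are taken from a conservative family of points of $\mc T$, the resulting ultrapoints form a conservative family for sheaves on $\mc T^\beta$.
\end{lem}
\begin{proof}
Let $\sigma\in\mc G(G)$ be a nonzero section of a sheaf $\mc G$ on $\mc T^\beta$.
Let $J$ be the set of pairs $(y,g)$ with $y$ in the family and $g\in G_y$.
A subobject $G'\subset G$ defines a subset $J(G')\subset J$.
The subobjects on which $\sigma$ vanishes are stable under finite unions and do not include $G$.
So there is an ultrafilter $\mc U$ containing none of the corresponding sets $J(G')$.

Consider the germ of $\sigma$ at the tautological element of $\prod_{\mc U}G_y$.
If it were zero, this element would lift along some $G''\to G$ on which $\sigma$ vanishes.
Then $\sigma$ would vanish on the image $G'$ of $G''$, and $J(G')$ would lie in $\mc U$.
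This is a contradiction.
\end{proof}

\subsection{The morphism to the vanishing topos}
For a proper $A$-scheme $X$, put $X^\beta=(X^\an)^\beta$.

\begin{const}
For a separated \'etale $X$-scheme $E$ of finite type, put
\[
\gen^*E=(E^\an)^\beta,\qquad\spe^*E=\varinjlim_{W\subset E^\an}W^\beta,
\]
where $W$ runs through the quasi-compact open subsets.
Both functors are left exact and send coverings to epimorphic families.
For $\spe^*$ this uses that $X^\an$ is quasi-compact, that the $E^\an$ are quasi-separated, and that \'etale maps are open.
We obtain two morphisms $\gen,\spe\colon X^\beta\to X$.
The inclusion $\spe^*\to\gen^*$ then defines
\[
\lambda_X\colon X^\beta\to\ola X,\qquad p_1\lambda_X=\spe,\quad p_2\lambda_X=\gen.
\]
This is functorial in $X$.
More generally, it is functorial for morphisms $X'\to X$ lying over a bounded homomorphism $A\to A'$, where $A'$ is affinoid over a non-archimedean extension of $k$.
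\end{const}

By a geometric point of $Y^\an$ we always mean a map $\Spa(C,C^+)\to Y^\an$ in which $C$ is a completed algebraic closure of the residue field.
These form a conservative family \cite[Proposition 2.5.5]{Hub96}.
Let $y=((y_j),\mc U)$ be an ultrapoint of $Y^\beta$ formed from geometric points, with fields $C_j$.
``Almost all'' refers to $\mc U$.
Put
\[
K=\prod\nolimits_{\mc U}C_j,\qquad V=\{(a_j)\in K\mid\lim\nolimits_{\mc U}|a_j|<\infty\},
\]
where $|\cdot|$ is the real absolute value extending that of $k$.
Then $K$ is algebraically closed and $V$ is a valuation ring of $K$.
Write $\eta$ and $s$ for the generic and closed points of $\Spec V$.

For an $A$-scheme $E$ over $Y$, the lifts of $\eta\to Y$ to $E$ form the ultraproduct of the sets of lifts of $y_j$ to $E^\an$, because $E$ is of finite presentation.

\begin{lem}\label{bounded}
For a lift $e=(e_j)$ the following are equivalent.
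\begin{enumerate}
\item The map $e\colon\Spec K\to E$ extends to $\Spec V$.
\item Some quasi-compact open subset of $E^\an$ contains the image of $e_j$ for almost all $j$.
\item Some quasi-compact open subset of $E^\an$ meets the image of $e_j$ for almost all $j$.
\end{enumerate}
In particular, $y$ defines $\Spec V\to Y$, and $\lambda_Y(y)$ is the point $s\gets\eta$.
\end{lem}
\begin{proof}
The map $A\to K$ lands in $V$.
Cover $E$ by finitely many affine opens and choose generators of their rings over $A$.
Each condition says that almost all $e_j$ lie in one of these opens and that its generators are bounded on them.
For $E$ \'etale over $Y$, it follows that $(\spe^*E)_y\to(\gen^*E)_y$ is the inclusion of the lifts of $\Spec V$ into the lifts of $\eta$.
As $V$ is strictly henselian, this is the specialization map $E_s\to E_\eta$.
\end{proof}

\begin{lem}\label{indrep}
Let $f\colon X\to Y$ be a morphism of proper $A$-schemes.
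\begin{enumerate}
\item For $\mc F$ constructible and $U\subset X$ open with complement $Z$, we have
\[
\lambda_X^*\mc F_{[U]}=\varinjlim_{W\subset U^\an}(\mc F^\an_W)^\beta,\qquad
\lambda_X^*\mc F_{[Z]}=\varinjlim_{W\subset U^\an}(\mc F^\an_{X^\an\setminus W})^\beta.
\]
For an elementary sheaf,
$\lambda_X^*\Lambda[E'/E]=\varinjlim_{W\subset E^\an}\Lambda[W\times_{E^\an}E'^\an]^\beta$.
\item For every sheaf $\mc G$ on $\ola X$, the sheaf $\lambda_X^*\mc G$ is ind-representable.
\item Write $\lambda_X^*\mc G=\varinjlim\mc H_\alpha^\beta$ and $X_{y_j}=X^\an\times_{Y^\an}\Spa(C_j,C_j^+)$. Then
\begin{equation}\label{an}
(R^if^\beta_*\lambda_X^*\mc G)_y=\varinjlim_\alpha\ \prod_{\mc U}H^i(X_{y_j},\mc H_\alpha),
\end{equation}
and this vanishes for $i>2\dim X$.
\end{enumerate}
\end{lem}
\begin{proof}
1. A constructible sheaf is a quotient of an \'etale scheme of finite type by the image of another one.
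Hence $\gen^*\mc F=(\mc F^\an)^\beta$.
The formulas can now be checked at ultrapoints.
For the last one, note that the fibers of $E'\to X$ have bounded cardinality.

2. This follows from 1 and Lemma \ref{gen}.

3. Combine Lemma \ref{beta} with the description of the stalks of $Rf^\an_*$ and the bound on its cohomological dimension \cite[Propositions 2.6.1 and 5.5.8]{Hub96}.
Both hold for all torsion sheaves.
\end{proof}

\subsection{Disks and annuli}\label{ssec disk}
Let $C$ be a complete algebraically closed extension of $k$.
We work over $\Spa(C,C^+)$.
For $a,b\in C^\times$, put $\B(b)=\{|u|\le|b|\}$ and $\B(a,b)=\{|a|\le|u|\le|b|\}$.

\begin{lem}\label{disk}
Assume $|a|<|n^4b|$.
Both spaces have $H^0(-,\Lambda)=\Lambda$ and $H^i(-,\Lambda)=0$ for $i\ge2$.
The restriction $H^1(\B(b),\mu_n)\to H^1(\B(n^2b),\mu_n)$ is zero.
The image of $H^1(\B(a,b),\mu_n)\to H^1(\B(a/n^2,n^2b),\mu_n)$ is free of rank one over $\Lambda$, generated by the Kummer class of $u$.
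\end{lem}
\begin{proof}
These groups do not depend on $C^+$ \cite[Corollary 3.2.3]{Hub96}.
The Picard groups vanish, so Kummer theory on curves \cite[\S6.1]{Ber93} gives $H^1(-,\mu_n)=\mc O^\times/n$ and the vanishing in higher degrees.
A unit has the form $cu^m(1+h)$, where $c\in C^\times$ and $h$ has no constant term and norm $<1$.
On the disk, $m=0$.
On the smaller space $|h|<|n|^2$, so $1+h$ is an $n$-th power there by Hensel's lemma.
Finally, $u^m$ is an $n$-th power on an annulus only if $n$ divides $m$.
\end{proof}

\begin{rem}\label{sharp}
Let $k$ be algebraically closed of mixed characteristic $(0,p)$, and let $1\le R<|p|^{-p/(p-1)}$.
For $|c|=|p|^{p/(p-1)}$, the function $1+cu$ is a unit on the disk of radius $R$.
On the unit disk, the associated $\mu_p$-torsors reduce to the coverings $z^p-z=\gamma u$, with $\gamma$ any nonzero element of the residue field.
So the restriction has infinite image.
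If $k$ has characteristic $p$, the coverings $z^p-z=cu$ show the same for every $R$.
\end{rem}

\section{Compactly supported direct images via nearby cycles}\label{sec comp}
\subsection{The comparison morphism}
\begin{const}
Let $f\colon X\to Y$ be a morphism of proper $A$-schemes and let $\mc G\in D^+(\ola X,\Lambda)$.
The isomorphism $\ola f\lambda_X\cong\lambda_Yf^\beta$ gives a base change morphism
\[
\theta_f(\mc G)\colon\lambda_Y^*R\ola f_*\mc G\to Rf^\beta_*\lambda_X^*\mc G.
\]
It is compatible with composition and with the base change morphisms on both sides.
\end{const}

\begin{thm}\label{comparison}
Let $\mc F$ be a constructible sheaf on $X$ and $D\subset X$ a locally closed subset.
If $(f,\mc F)$ is good, then $\theta_f(\mc F_{[D]})$ is an isomorphism.
\end{thm}

For the induction we need a statement with no goodness assumption.
Fix an ultrapoint $y$ of $Y^\beta$.
Let $I_y$ be the category of integral proper $Y$-schemes $Y'$, generically finite over their images, with a dominant lift $\eta\to Y'$.
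It is cofiltered.
The colimit of the local rings of the $Y'$ at the images of $s$ is a valuation ring $V_0\subset V$ with algebraically closed fraction field.

Each $Y'\in I_y$ carries a lift $y'$ of $y$ with the same fields $C_j$.
A prime will denote base change to $Y'$.
By (\ref{an}), the map
\begin{equation}\label{same}
(R^if^\beta_*\lambda_X^*\mc G)_y\to(R^if'^\beta_*\lambda_{X'}^*\mc G')_{y'}
\end{equation}
is bijective.
The morphisms $\theta_{f'}$ therefore give maps
\begin{equation}\label{Theta}
\varinjlim_{Y'\in I_y}(R^i\ola{f'}_*\mc G')_{s\gets\eta}\to(R^if^\beta_*\lambda_X^*\mc G)_y.
\end{equation}
Let $P(f,\mc G,y)$ be the assertion that (\ref{Theta}) is bijective for all $i$.

\begin{prop}\label{key}
The assertion $P(f,\mc G,y)$ always holds.
\end{prop}

We record four formal properties.
\begin{enumerate}
\item[(a)] The assertion does not change if $Y$ is replaced by a member of $I_y$.
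We may thus assume that $Y$ is integral and that $\eta$ lies over its generic point.
\item[(b)] The class of $\mc G$ for which it holds is stable under cones, direct summands, and direct sums of sheaves.
It contains a bounded below complex if it contains all its terms or all its cohomology sheaves.
\item[(c)] If $(f,\mc F)$ is good, then $P(f,\mc F_{[D]},y)$ says that $\theta_f(\mc F_{[D]})$ is an isomorphism at $y$.
This follows from Theorem \ref{org}.2.
\item[(d)] Let $f=gh$.
Suppose that the formation of $R\ola h_*\mc G$ commutes with base change, and that $\theta_{h'}(\mc G')$ is an isomorphism for every $Y'\in I_y$.
Then $P(f,\mc G,y)$ is equivalent to $P(g,R\ola h_*\mc G,y)$.
\end{enumerate}
By (c) and Lemma \ref{points}, Proposition \ref{key} implies Theorem \ref{comparison}.

\subsection{Reductions}
\begin{lem}\label{qf theta}
In the situation of Lemma \ref{qf}, with $X$ a proper $A$-scheme, $\theta_\pi(\mc G)$ is an isomorphism.
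Hence $P(f\pi,\mc G,y)$ is equivalent to $P(f,\ola\pi_*\mc G,y)$.
\end{lem}
\begin{proof}
Let $x$ be an ultrapoint of $X^\beta$.
In (\ref{an}) we may take the $\mc H_\alpha$ to vanish outside $E^\an$.
The part of $X'_{x_j}$ in $E^\an$ is open and closed, and up to nilpotents it consists of a bounded number of copies of $\Spa(C_j,C_j^+)$.
So the target of $\theta_\pi$ has stalk $\bigoplus_e(\lambda_{X'}^*\mc G)_e$ in degree zero, where $e$ runs through the lifts of $\eta$ to $E$.

Only those $e$ which extend to $\Spec V\to E$ contribute.
They correspond to the pairs $(x',t')$ of Lemma \ref{qf}, since $X'_{(x')}$ is finite over $X_{(s)}$ and $V$ is normal.
By naturality, $\theta_\pi$ is the identity on each summand.
The last assertion follows from (d).
\end{proof}

We prove Proposition \ref{key} by induction on $d=\dim X_\eta$, for all $f$, $y$ and $\mc G$ at once.
Suppose that $X_\eta$ is empty.
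Then the Milnor tubes over the generic point are empty, and so are almost all $X_{y_j}$, so both sides of (\ref{Theta}) vanish.
For the rest of this section, let $d\ge0$ and assume the proposition in dimensions $<d$.

\begin{lem}\label{basic}
It is enough to treat $\mc G=\mc F_{[U]}$, with $\mc F$ constructible and $U$ open.
It is even enough to treat $\mc G=p_1^*\Lambda_U$.
\end{lem}
\begin{proof}
Assume the case of the sheaves $\mc F_{[U]}$.
By Lemmas \ref{gen} and \ref{qf theta}, every sheaf is then a quotient of a sheaf for which $P$ holds.
Both sides of (\ref{Theta}) vanish in all large degrees, uniformly in the sheaf, by Lemmas \ref{stalk}.3 and \ref{indrep}.3.
Suppose that (\ref{Theta}) is bijective for all sheaves in degrees $>i$.
The five lemma shows first that it is surjective for all sheaves in degree $i$, and then that it is injective.
Descending induction and (b) prove the first assertion.

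A constructible sheaf has a right resolution by sheaves $\pi_*\Lambda$ with $\pi$ finite \cite[IX.2.14]{SGA4}.
Since $(\pi_*\Lambda)_{[U]}=\ola\pi_*p_1^*\Lambda_{\pi^{-1}(U)}$, the second assertion follows from (b) and Lemma \ref{qf theta}.
\end{proof}

\begin{lem}\label{bir}
Let $\pi\colon X_1\to X$ be proper.
Let $X^\circ\subset X$ be an open subset over which $\pi$ induces an isomorphism of reduced schemes.
Assume that the complements of $X^\circ$ and of $\pi^{-1}(X^\circ)$ have fibers of dimension $<d$ over $\eta$.
Then $P(f,\mc F_{[U]},y)$ is equivalent to $P(f\pi,\ola\pi^*\mc F_{[U]},y)$.
\end{lem}
\begin{proof}
If $\mc F$ is supported outside $X^\circ$, both assertions hold by induction and Lemma \ref{qf theta}.
So we may assume that $\mc F$ vanishes outside $X^\circ$.
Then $\mc F\cong R\pi_*\pi^*\mc F$.
Put $\mc G=\mc F_{[U]}$.
By (\ref{p2}) and Lemma \ref{stalk} we have $\mc G\cong R\ola\pi_*\ola\pi^*\mc G$, also after any base change.
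Similarly, $\mc F^\an_W\to R\pi^\an_*\pi^{\an*}\mc F^\an_W$ is an isomorphism on stalks for every $W$.
By Lemmas \ref{beta} and \ref{indrep}, this gives $\lambda_X^*\mc G\cong R\pi^\beta_*\pi^{\beta*}\lambda_X^*\mc G$.
Hence $\theta_\pi(\ola\pi^*\mc G)$ is an isomorphism, and (d) applies.
\end{proof}

If $d=0$, then by (a) we may assume that every point of $X_\eta$ lies on a section of $f$.
Lemma \ref{bir} reduces us to the case where $X$ is a finite sum of copies of $Y$, and this case follows from Lemma \ref{qf theta}.

\subsection{Relative curves}
Let $s_0\in Y$ be the image of $s$.

\begin{lem}\label{fiber}
For a constructible sheaf $\mc B$ on $X$, the assertion $P(f,p_1^*\mc B,y)$ depends only on the restriction of $\mc B$ to $X_{s_0}$.
\end{lem}
\begin{proof}
Let $Y_1\subset Y$ be open, and replace $\mc B$ by $\mc B_{f^{-1}(Y_1)}$.
We claim that both sides of (\ref{Theta}) are unchanged if $s_0\in Y_1$, and become zero otherwise.
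For the left side this follows from (\ref{xi}).
For the right side use (\ref{an}) and Lemma \ref{bounded}.
If $s_0\in Y_1$, some quasi-compact open subset of $Y_1^\an$ contains the image of $y_j$ for almost all $j$.
Otherwise each such subset is disjoint from that image for almost all $j$.

Let $Y_0$ be the closure of $s_0$.
By the claim, we may replace $\mc B$ by $\mc B_{f^{-1}(Y_0\cap Y_1)}$ for any open neighborhood $Y_1$ of $s_0$.
An isomorphism of constructible sheaves over $s_0$ extends over some $Y_0\cap Y_1$.
\end{proof}

Now let $d=1$ and $\mc G=p_1^*\Lambda_U$.
By (a), we may assume that the normalization of the one-dimensional part of the generic fiber is smooth.
By flattening \cite[5.2.2]{RG71} and stable modification \cite[Theorem 1.5]{Tem10}, after a further alteration of $Y$ this curve has a proper semistable model which maps to $X$.
By Lemma \ref{bir}, we may therefore assume that $f$ is a semistable curve with smooth generic fiber.

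\begin{lem}\label{point}
The assertion $P(f,p_1^*\Lambda_Z,y)$ holds if $Z$ is locally closed and $Z_{s_0}$ is finite.
\end{lem}
\begin{proof}
The ring $V_0$ is strictly henselian with algebraically closed residue field.
By (a) and Lemma \ref{fiber}, we may therefore assume that $Z_{s_0}$ is a single rational point $x$.
We may also assume that $(X,x)$ has a common \'etale neighborhood $(E,x')$, with $x'$ rational, with the origin in one of the schemes
\[
\Spec\mc O_{Y_1}[u],\qquad\Spec\mc O_{Y_1}[u,v]/(uv-a).
\]
Here $Y_1$ is an affine neighborhood of $s_0$, and $a\ne0$ vanishes at $s_0$.
Let $X^{\rm st}$ be the closure of this scheme in $\PP^1_Y$ or in $\PP^1_Y\times_Y\PP^1_Y$.

Choose a compactification of $E$ mapping to both $X$ and $X^{\rm st}$.
Choose a dense open subset $D$ of the closure of $x'$ in $E$ which maps isomorphically onto a locally closed subset of each.
Apply Lemma \ref{qf theta} to $p_1^*\Lambda_D$ and to the two projections.
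By Lemma \ref{fiber}, we are reduced to the case where $X=X^{\rm st}$ and $Z$ is the zero locus of the coordinates.

Identify $\Lambda$ with $\mu_n$ over $K$, and consider the nodal case.
The scheme $uv=a$ is a base change of the family $uv=t$ over the affine line.
That family is good for $\Lambda$ by Theorem \ref{org}.1, since the base is a regular curve.
So the left side of (\ref{Theta}) is given by the classical computation \cite[XV.2.2]{SGA7}.
It is $\Lambda$ in degree $0$, it is free of rank one on the Kummer class of $u$ in degree $1$, and it is zero otherwise.

The quasi-compact open subsets $\{\max(|u|,|v|)\ge\e\}$, for $\e\in|k^\times|$, exhaust $(X\setminus Z)^\an$.
Their complements are cofinal with the sets $\{|u|,|v|\le\e\}$.
Hence, by Lemma \ref{indrep}, the right side of (\ref{Theta}) is
\[
\varinjlim_{b\in k^\times,\ b\to0}\ \prod_{\mc U}H^i(\B(a_j/b,b),\Lambda),\qquad a_j=a(y_j).
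\]
We have $a_j\ne0$ for almost all $j$.
Also $\lim_{\mc U}|a_j|=0$, because $a$ lies in the maximal ideal of $V$.
By Lemma \ref{disk}, this colimit has the same description as the left side.
The map (\ref{Theta}) is a pullback, so it preserves $1$ and the Kummer class of $u$.
It is therefore bijective.

In the smooth case the same argument, with disks in place of annuli, shows that both sides are $\Lambda$ in degree $0$.
\end{proof}

By (\ref{p2}) and Lemma \ref{beta}, the morphism $\theta_f(\Lambda)$ is obtained from the comparison map $(Rf_*\Lambda)^\an\to Rf^\an_*\Lambda$.
For proper $f$ this map is an isomorphism for all torsion coefficients \cite[Theorem 3.7.2]{Hub96}.
The same applies over every $Y'\in I_y$, so $P(f,\Lambda,y)$ holds.

Let $Z\subset X$ be closed.
As $X_{s_0}$ is a curve, there is a closed subset $Z'$ such that $Z\cup Z'$ contains $X_{s_0}$ and $(Z\cap Z')_{s_0}$ is finite.
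Consider
\[
0\to\Lambda_{Z\cup Z'}\to\Lambda_Z\oplus\Lambda_{Z'}\to\Lambda_{Z\cap Z'}\to0.
\]
After applying $p_1^*$, the assertion $P$ holds for the outer terms by Lemmas \ref{fiber} and \ref{point}.
It therefore holds for the direct summand $p_1^*\Lambda_Z$ of the middle term.
Taking $Z=X\setminus U$ finishes the case $d=1$.

\subsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{key}]
Let $d\ge2$ and $\mc G=\mc F_{[U]}$.
By Lemma \ref{bir}, we may assume that $X$ is integral and that there is a surjective $Y$-morphism $h\colon X\to X_1=\PP^{d-1}_Y$.
Modify $X_1$ and pass to the strict transform, so that all fibers of $h$ have dimension at most one \cite[5.2.2]{RG71}.
Then modify $X_1$ again and pass to the base change, so that $(h,\mc F)$ is good (Theorem \ref{org}.1).
Lemma \ref{bir} allows both steps.

The formation of $R\ola h_*\mc G$ now commutes with base change.
By the cases $d\le1$, property (c) and Lemma \ref{points}, the morphism $\theta_{h'}(\mc G')$ is an isomorphism for every $Y'\in I_y$.
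Property (d) reduces the assertion to that for $X_1\to Y$ and the complex $R\ola h_*\mc G$.
The fiber of $X_1$ over $\eta$ has dimension $d-1$, so the induction hypothesis applies.
\end{proof}

\begin{cor}\label{bc}
Let $f\colon X\to Y$ be a morphism of proper $A$-schemes, $\mc F$ a constructible sheaf on $X$, and $U\subset X$ an open subset.
\begin{enumerate}
\item For every ultrapoint $y$ of $Y^\beta$, we have
\[
\varinjlim_{W\subset U^\an}\ \prod_{\mc U}(R^if_{W!}\mc F^\an)_{y_j}\cong H^i_c(U_s,R\psi_V\mc F).
\]
\item Let $A\to\tilde A$ be a bounded homomorphism to an affinoid algebra over a non-archimedean extension of $k$.
Let $g\colon\tilde Y\to Y$ be a morphism from a proper $\tilde A$-scheme, and denote base change by a tilde.
Then
\[
(g^{\an*}R^if_{W!}\mc F^\an)_W\to(R^i\tilde f_{\tilde W!}\tilde{\mc F}^\an)_W
\]
is an isomorphism of ind-sheaves.
\end{enumerate}
\end{cor}
\begin{proof}
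1. By Theorem \ref{org}.1 there is a $Y'\in I_y$ over which $(f,\mc F)$ is good.
Combine (\ref{same}), Theorem \ref{comparison} and (\ref{xi}), and then base change along $\Spec V\to Y'$.

2. The sets $\tilde W$ are cofinal among the quasi-compact open subsets of $\tilde U^\an$.
By Lemmas \ref{beta} and \ref{points}, it suffices to check the assertion at an ultrapoint $\tilde y$ of $\tilde Y^\beta$.
Let $y$ be its image.
Take $Y'\in I_y$ as in 1, and let $\tilde Y'\in I_{\tilde y}$ be the closure of the image of $\tilde\eta$ in $\tilde Y\times_YY'$.
By (\ref{same}) we may replace $g$ by $\tilde Y'\to Y'$.
The assertion then follows from Theorems \ref{comparison} and \ref{org}.2.
\end{proof}

\section{Quasi-constructibility}\label{sec fin}
\begin{defn}[{\cite[\S5.1]{Kat20}}]
A sheaf on a quasi-compact quasi-separated rigid analytic variety is {\it strictly quasi-constructible} if the following holds.
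There are two finite partitions, one into locally closed constructible subsets and one into Zariski locally closed subsets, and the sheaf is locally constant of finite type on each member of their common refinement.
\end{defn}
Such a sheaf is quasi-constructible in the sense of \cite{Hub98}.
The cokernel of a map between two such sheaves is again one, as is seen by refining the partitions.

\begin{lem}\label{ind qc}
Let $Y$ be a proper $A$-scheme and $\mc H$ a constructible sheaf on $\ola Y$.
Then $\lambda_Y^*\mc H=\varinjlim_m\mc Q_m^\beta$, where the $\mc Q_m$ are strictly quasi-constructible and the orders of their stalks are bounded independently of $m$.
\end{lem}
\begin{proof}
First let $\mc H=\Lambda[E'/E]$.
By Lemma \ref{indrep}, we have to consider the sheaves $\Lambda[W\times_{E^\an}E'^\an]$.
Their ranks are bounded by the cardinality of the fibers of $E'\to Y$.
Choose a Zariski stratification of $Y$ on whose strata $E$ and $E'$ are finite \'etale.

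Let $L_r\subset Y^\an$ be the set of points with at least $r$ geometric preimages in $W$.
It is the image of the complement of the diagonals in the $r$-fold fiber power of $W$.
The diagonals are open and closed, so $L_r$ is open and quasi-compact.
On $L_r\setminus L_{r+1}$, the sheaf of sets $W$ is locally constant.
Thus $W\times_{E^\an}E'^\an$ is locally constant on the common refinement of the two partitions.

In general, $\mc H$ is noetherian.
By Lemma \ref{gen} it is therefore the cokernel of a map between finite sums of elementary sheaves.
By Lemma \ref{beta}.2, the pullback of this map is, after reindexing, a map of inductive systems.
Let $\mc Q_m$ be the cokernels.
\end{proof}

\begin{thm}\label{fin}
Let $f\colon X\to Y$ be a morphism of proper $A$-schemes, $\mc F$ a constructible sheaf on $X$, and $U\subset X$ an open subset.
After base change by a modification of $Y$, each of the ind-sheaves
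\[
\bigl(R^if_{W!}\mc F^\an\bigr)_{W\subset U^\an},\qquad\bigl(R^if^\an_*\mc F^\an_{X^\an\setminus W}\bigr)_{W\subset U^\an}
\]
is isomorphic to an inductive system of strictly quasi-constructible sheaves with stalks of bounded order.
\end{thm}
\begin{proof}
Choose the modification so that $(f,\mc F)$ is good.
By Lemma \ref{indrep} and Theorem \ref{comparison}, the two ind-sheaves correspond to $\lambda_Y^*R^i\ola f_*\mc F_{[D]}$, for $D=U$ and $D=X\setminus U$.
Now apply Theorem \ref{org}.2, Lemma \ref{ind qc} and Lemma \ref{beta}.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $f$ to a morphism of proper $A$-schemes, extend $\mc F$ by zero, and take for $U$ the original $X$.
After compactifying the new base as well, part 2 is Corollary \ref{bc}.2.
By part 2 and Theorem \ref{fin}, the ind-sheaf $(\pi^{\an*}R^if_{W!}\mc F^\an)_W$ is isomorphic to a system $(\mc Q_m)$ as in Lemma \ref{ind qc}.
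So for each $W$, some transition map factors through some $\mc Q_m$.
Only finitely many $i$ occur, and part 1 follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MT}]
Let $Y$ be the projective closure of the affine space of all tuples $g=(g_1,\dots,g_m)$, and let $X=\PP^{r+m}_Y$.
Let $\mc F$ be the extension by zero of the constant sheaf on the universal graph in $\A^{r+m}_Y$.
Let $U$ be the complement of the zero section.
The sets $X^\an\setminus W$ are cofinal with the polydisks about this section.

Every $k$-point of $Y$ lifts to the modification in Theorem \ref{fin}.
That theorem therefore gives $b\in k^\times$ with $|b|<1$ and an integer $N$ such that, for all $g$, the image of $H^i(W(1),\Lambda)\to H^i(W(|b|),\Lambda)$ has at most $N$ elements.
Apply this to the polynomials $bg_j(x/b)$ and put $R=|b|^{-1}$.
\end{proof}

\section{Tubular neighborhoods}\label{sec tube}
In this section $k$ has characteristic zero, and $X$ is a quasi-compact separated rigid analytic variety over $k$.
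Let $Z\subset X$ be defined by a coherent ideal $\mc I$.
Choose a finite affinoid covering $(X_\alpha)$ and generators $(g_{\alpha l})_l$ of $\mc I$ on each $X_\alpha$.
For $\e\in|k^\times|$, put
\[
T_\e=\bigcup_\alpha\{x\in X_\alpha\mid|g_{\alpha l}(x)|\le\e\text{ for all }l\}.
\]
Another choice gives sets $T'_\e$ with $T_{c\e}\subset T'_\e\subset T_{\e/c}$ for some constant $c$.
For a sheaf $\mc F$ on $X$, put $\mc F^\circ=\mc F_{X\setminus Z}$.

\begin{defn}
An inductive system $(M_\e)$ of abelian groups is {\it negligible} if there exist $c\le1$ and $\e_0$ such that $M_\e\to M_{c\e}$ is zero for all $\e\le\e_0$.
\end{defn}
Negligible systems are stable under subobjects, quotients and extensions.

\begin{prop}\label{negl}
For a Zariski-constructible sheaf $\mc F$ and every $i$, the system $H^i(T_\e,\mc F^\circ)$ is negligible.
\end{prop}
\begin{proof}
The assertion does not depend on the choices defining $T_\e$.
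By the \v Cech spectral sequence, it is local on $X$.

\smallskip
{\it Step 1. Assume that $X$ is smooth, that $\mc F=\Lambda$, and that $\mc I$ defines a divisor whose support has simple normal crossings.}
We may assume that $X$ is affinoid, with an \'etale map $(t_1,\dots,t_d)$ to the unit polydisk, and that $\mc I=(t_1^{a_1}\cdots t_r^{a_r})$ with $r\ge1$ and all $a_l>0$.
Put $N=\sum a_l$.
Then $T_\e$ is covered by the sets
\[
T^J_\e=T_\e\cap\{|t_l|^N\le\e\text{ for all }l\in J\},\qquad\emptyset\ne J\subset\{1,\dots,r\},
\]
and this family is stable under intersections.
So it suffices to show that each system $H^i(T^J_\e,\Lambda^\circ)$ is negligible.

Fix $l\in J$ and put $D=\{t_l=0\}$.
For small $\rho\in k^\times$, the spaces $\{|t_l|\le|\rho|\}\subset X$ and $D\times\B(\rho)$ are isomorphic over the polydisk.
Indeed, both are quasi-compact and \'etale over it, and they agree over $t_l=0$; compare \cite[Theorem 1.18]{Kie67}.

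Let $c=|n|^{2N}$, let $\e\le|\rho|^N$, and put $T'=T^J_{c\e}$.
Multiplying the coordinate $t_l$ by $u$ defines a morphism
\[
H\colon T'\times\B(n^{-2})\to T^J_\e,
\]
which is the inclusion at $u=1$.
We have $H^{-1}(Z)=((Z\cap T')\times\B(n^{-2}))\cup(T'\times\{0\})$.
Put $\mc K=H^*\Lambda^\circ$.
The restriction from $T^J_\e$ to $T'$ factors through
\begin{equation}\label{hom}
H^i(T'\times\B(n^{-2}),\mc K)\to H^i(T'\times\B(1),\mc K).
\end{equation}
For either disk, consider the derived direct image of $\mc K$ to $T'$.
Its stalks vanish on $Z$.
At the other points they are the cohomology of the disk relative to its center.
By Lemma \ref{disk}, both direct images are concentrated in degree one, and the map between them is zero.
Hence (\ref{hom}) is zero.

\smallskip
{\it Step 2. The general case.}
We use induction on $\dim X$, and may assume that $X=\Spa(A,A^\circ)$.
By \cite[Theorem 1.7]{Han20} (see also \cite[\S3]{BH22}), $\mc F$ is the pullback of a constructible sheaf on $\Spec A$.
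It thus has a right resolution by finite direct images of $\Lambda$.
So we may assume that $\mc F=\Lambda$ and that $A$ is reduced.

By \cite{Tem08}, there is a proper morphism $\pi\colon X'\to\Spec A$, an isomorphism over a dense open subset, with $X'$ regular and with the following property.
On each connected component of $X'$, the ideal $\mc I\mc O_{X'}$ either is zero or defines a divisor with simple normal crossings support.
Step 1 applies to $X'^\an$, the sheaf $\Lambda^\circ$ being zero on the components of the first kind.
Hence $H^i(T_\e,(R\pi^\an_*\Lambda)^\circ)$ is negligible.
By \cite[Theorem 3.7.2]{Hub96}, the cone of $\Lambda\to R\pi^\an_*\Lambda$ has Zariski-constructible cohomology sheaves, supported on a closed subspace of smaller dimension.
The induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Consider the exact sequences
\[
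H^i(T_\e,\mc F^\circ)\to H^i(T_\e,\mc F)\to H^i(Z,\mc F)\to H^{i+1}(T_\e,\mc F^\circ).
\]
By Proposition \ref{negl}, there are $c$ and $\e_1$ such that, for $\e\le\e_1$, both outer terms map to zero in the sequence for $c\e$.
Put $\e_0=c\e_1$.
For $\e\le\e_0$, the middle map is then surjective, and its kernel restricts to zero on $T_{c\e}$.
This is the assertion of the theorem.
\end{proof}

\end{document}
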